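\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{ques}[theo]{Question}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newtheoremstyle{numberedpar}{11pt}{3pt}{}{}{\bfseries}{}{.5em}
   {\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{numberedpar}
\newtheorem{pp}[theo]{}

\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Sn}{\mathrm{Sn}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title[A rationality question on spinor groups]{A negative answer to a rationality question on spinor groups}
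\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernousov and Merkurjev proved that the variety $\Spin(q)$ is rational when the quadratic form $q$ contains a Pfister neighbour of codimension at most $2$. We show that the converse fails, even up to stable birational equivalence of quadrics. There is a counterexample of dimension $9$, and no constant can replace the bound $2$. We also solve the rationality problem for generic multiples of Pfister forms: the group $\Spin(\pi\otimes\qf{a_1,\dots,a_r})$ is rational if $r\leq 5$, and is not retract rational if $r\geq 6$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Call two quadratic forms over a field \emph{equivalent} if they are isotropic over the same field extensions. In dimension at least $3$, this means that their quadrics are stably birational. We are concerned here with the following question.

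\begin{ques}\label{Question}
Let $q$ be an anisotropic quadratic form of dimension at least $3$ over a field $k$ of characteristic different from $2$. Suppose that the variety $\Spin(q)$ is $k$-rational. Is $q$ equivalent to a form
$$f\perp g,\qquad \text{with $f$ a Pfister neighbour and } \dim g\leq 2\,?$$
\end{ques}

\begin{pp}[{Context}]\label{Context}
The group $\SO(q)$ is always rational, by the Cayley transform. Platonov \cite{Platonov} discovered that its double cover $\Spin(q)$ need not be. Following work of Rost \cite{Rost}, Chernousov and Merkurjev \cite{CM} computed the group $\Spin(q)(k)/R$ of $R$-equivalence classes in terms of the $K$-cohomology of the quadric, and gave non-rational spinor groups in every dimension at least $6$. In the other direction, they proved the following criterion (see \cite[\S 6]{CM}):
\begin{equation}\label{Criterion}
\text{\emph{if $f$ is a Pfister neighbour and $\dim g\leq 2$, then $\Spin(f\perp g)$ is rational.}}
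\end{equation}
It covers all forms of dimension at most $5$ and all sums of squares. To our knowledge, it is the most general rationality criterion for anisotropic spinor groups over an arbitrary field. Sawant \cite[Theorem 1]{Sawant} has recently shown that a semisimple simply connected group over an infinite field is retract rational exactly when its $R$-equivalence is trivial over all extensions, but this does not tell for which forms it happens.

Question~\ref{Question} is the converse of \eqref{Criterion}. We do not know whether it has been stated in print in this form. It has to be asked up to equivalence, because passing to an equivalent subform does not change the stable birational type of the spinor group (see Lemma~\ref{EquivalentSubform}).
\end{pp}

We prove that the criterion \eqref{Criterion} remains true after multiplying $f\perp g$ by an arbitrary Pfister form (Theorem~\ref{PfisterMultiples}). This yields a negative answer to Question~\ref{Question}, in a strong form (Theorem~\ref{Answer}). For each $m\geq 1$ we obtain a form of dimension $2^{m+2}+1$ whose spinor group is rational, and such that every Pfister neighbour in every equivalent form has codimension at least $2^{1+m/2}$. We do not classify all forms with rational spinor group, and that problem remains open.

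\begin{pp}[{The fibres of the spinor norm}]\label{Fibres}
Let $(V,q)$ be a quadratic space of dimension at least $2$ over $k$. Its Clifford group $\Gamma(q)=\Gamma^0(q)\sqcup\Gamma^1(q)$ has an even and an odd component, and lies in an exact sequence
$$1\longrightarrow \GG_m\longrightarrow \Gamma(q)\overset{\chi}{\longrightarrow}\Orth(q)\longrightarrow 1.$$
An anisotropic vector $w$ belongs to $\Gamma^1(q)$, and $\chi(w)$ is the reflection $\tau_w$. By the Cartan--Dieudonn\'e theorem (see \cite[I.7.1]{Lam}), every point of $\Gamma(q)$ over a field is a product of anisotropic vectors. The spinor norm is the homomorphism
$$\Sn\colon\Gamma(q)\longrightarrow\GG_m,\qquad w_1\cdots w_n\longmapsto q(w_1)\cdots q(w_n).$$
For $\varepsilon\in\ZZ/2\ZZ$ and $\lambda\in k^\times$, we put
$$Y^\varepsilon_\lambda(q)=\{x\in\Gamma^\varepsilon(q)\mid \Sn(x)=\lambda\}.$$
We will use three facts.
\begin{itemize}
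\item We have $Y^0_1(q)=\Spin(q)$. Each $Y^\varepsilon_\lambda(q)$ is a torsor under this group, and so is geometrically integral.
\item Multiplication by $x_0\in\Gamma^\eta(q)(k)$ is an isomorphism from $Y^\varepsilon_\lambda(q)$ to $Y^{\varepsilon+\eta}_{\lambda\,\Sn(x_0)}(q)$.
\item The variety $\Gamma^0(q)$ is rational, being a $\GG_m$-torsor over $\SO(q)$.
\end{itemize}
\end{pp}

\begin{pp}[{Method and plan}]
Two operations relate the varieties $Y^\varepsilon_\lambda$ of a form to those of a subform. Removing one vector costs one reflection and changes $\lambda$. Passing to an equivalent subform, of any codimension, leaves $\lambda$ unchanged. If a Pfister neighbour can be reached with only two reflections, what remains is governed by an isotropic quadric. Splitting off reflections, and comparing the spinor norm with a Pfister form, are ideas of \cite{Platonov} and \cite{CM}. What we add is that the second operation may be performed \emph{between} the two reflections. This is done in Section~\ref{SectionLemmas}.

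In Section~\ref{SectionExamples} we apply the result to multiples of Pfister forms. We then separate our examples from the forms in \eqref{Criterion} by looking at the quadratic extensions which make them isotropic. Section~\ref{SectionSharp} shows that a third reflection cannot be allowed, and completes the case of generic multiples of Pfister forms (Theorem~\ref{Generic}).
\end{pp}

\section*{Notations}

All fields have characteristic different from $2$, and all quadratic forms are non-degenerate. Let $k$ be a field. We write:
\begin{itemize}
\item $b_q$ for the symmetric bilinear form such that $b_q(x,x)=q(x)$,
\item $D(q_E)$ for the set of non-zero values of $q$ over an extension $E/k$,
\item $q'\subset q$ if $q'$ is a subform of $q$, and $q'\sim q$ if the two forms are equivalent,
\item $X\approx X'$ if the varieties $X$ and $X'$ are birational over the base field.
\end{itemize}

A \emph{Pfister form} is a form $\rho=\qf{1,t_1}\otimes\dots\otimes\qf{1,t_m}$ with $m\geq 1$. It is hyperbolic as soon as it is isotropic, and $D(\rho_E)$ is the group of all $u\in E^\times$ such that $u\rho_E\cong\rho_E$ (see \cite[X.1.7, X.1.8]{Lam}). A \emph{neighbour} of $\rho$ is a form $f$ which is similar to a subform of $\rho$ and satisfies $\dim f>\frac12\dim\rho$. In that case $f\sim\rho$. Every form of dimension $2$ or $3$ is a Pfister neighbour.

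\section{Some lemmas on the fibres of the spinor norm}\label{SectionLemmas}

We first justify the two operations described in the introduction. We then combine them into a rationality criterion.

\begin{lemm}\label{OneVector}
Let $(V,q)=(V',q')\perp ke$ with $\dim q'\geq 2$. Then $Y^\varepsilon_\lambda(q)$ is birational to the variety
$$\mathcal{Y}=\{(w,x')\in (e+V')\times\Gamma^{\varepsilon+1}(q')\mid q(w)\,\Sn(x')=\lambda\}.$$
The generic fibre of $\mathcal Y$ over the affine space $e+V'$ is $Y^{\varepsilon+1}_{\lambda/q(w)}(q'_{k(w)})$.
\end{lemm}

\begin{proof}
Put $a=q(e)$. We claim that $(w,x')\mapsto wx'$ is an isomorphism from $\mathcal{Y}$ onto the open subset of $Y^\varepsilon_\lambda(q)$ defined by $b_q(e,\chi(x)e)\neq a$.

If $x=wx'$, then $\chi(x')$ fixes $e$, so that
$$\chi(x)e=\tau_w(e)=e-\frac{2a}{q(w)}\,w.$$
Hence $b_q(e,\chi(x)e)\neq a$, and $w$ is the only multiple of $e-\chi(x)e$ lying in $e+V'$.

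Conversely, let $x$ be a point of the open subset, and put
$$y=\chi(x)e,\qquad w=\frac{a}{a-b_q(e,y)}\,(e-y)\in e+V'.$$
Since $q(y)=a$, the element $q(e-y)=2(a-b_q(e,y))$ is invertible, and $\tau_w(e)=y$. Thus $\chi(w^{-1}x)$ fixes $e$, that is, it lies in $\Orth(q')$. The inverse image of $\Orth(q')$ under $\chi$ is $\Gamma(q')$, so $x\mapsto(w,w^{-1}x)$ is the inverse morphism. The last assertion is clear.
\end{proof}

\begin{lemm}\label{Values}
Let $q'\subset q$ be equivalent non-zero forms and let $E/k$ be an extension. Every $u\in D(q_E)$ is the spinor norm of an element of $\Gamma^1(q')(E)$.
\end{lemm}

\begin{proof}
We must write $u$ as a product of an odd number of values of $q'_E$. If $q_E$ is isotropic, then so is $q'_E$, and it represents $u$. Assume that $q_E$ is anisotropic. Write $u=q(x)$, and choose a non-zero vector $x_0$ in the space of $q'$. If $x\in Ex_0$, we are done.

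Otherwise, the restriction of $q_E$ to the plane $Ex_0\oplus Ex$ is isometric to $q(x_0)N_{L/E}$ for a quadratic field extension $L/E$. Hence $u=q(x_0)N_{L/E}(z)$ with $z\in L^\times$. As $q_L$ is isotropic, so is $q'_L$, and therefore $z\in D(q'_L)$. Knebusch's norm principle (see \cite[VII.5.1]{Lam}) says that the norm of an element of $D(q'_L)$ is a product of $[L:E]$ elements of $D(q'_E)$. So $u$ is a product of three values of $q'_E$.
\end{proof}

\begin{lemm}\label{EquivalentSubform}
Let $q'\subset q$ be equivalent forms with $\dim q'\geq 2$. For all $\varepsilon$ and $\lambda$, we have
$$Y^\varepsilon_\lambda(q)\approx Y^\varepsilon_\lambda(q')\times\Aff^N,\qquad\text{where } N=\binom{\dim q}{2}-\binom{\dim q'}{2}.$$
\end{lemm}

\begin{proof}
A form lying between $q'$ and $q$ is equivalent to both. By induction, we may thus assume that $q'$ has codimension $1$, and apply Lemma~\ref{OneVector}. By Lemma~\ref{Values}, some element of $\Gamma^1(q')(k(w))$ has spinor norm $q(w)$. Multiplication by this element identifies the generic fibre of $\mathcal{Y}$ with $Y^\varepsilon_\lambda(q')_{k(w)}$. Hence $\mathcal Y\approx Y^\varepsilon_\lambda(q')\times\Aff^{\dim q'}$.
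\end{proof}

\begin{prop}\label{TwoReflections}
Let $f\subset q_1\subset q_2\subset q_3\subset q$ be quadratic forms over $k$. Assume that:
\begin{itemize}
\item $f$ is a neighbour of a Pfister form $\rho$,
\item $\dim q_1=\dim f+1$ and $q_1\sim q_2$,
\item $\dim q_3=\dim q_2+1$ and $q_3\sim q$.
\end{itemize}
Then $\Spin(q)\times\Aff^{\dim\rho}$ is rational. If moreover $\dim q_2>\dim q_1$ and $\dim f\geq\frac12\dim\rho+2$, then $\Spin(q)$ itself is rational.
\end{prop}

\begin{proof}
Scaling $q$ does not change $\Spin(q)$, so we may assume that $f\subset\rho$. Choose a subform $f'\subset f$ of dimension $\frac12\dim\rho+1$. Then $f'\sim f\sim\rho$. For every extension $E/k$, we have
\begin{equation}\label{SnNeighbour}
\Sn\bigl(\Gamma^0(f')(E)\bigr)=D(\rho_E).
\end{equation}
Indeed, the inclusion $\subset$ holds because $D(\rho_E)$ is a group containing $D(f'_E)$. For the other one, take $u\in D(\rho_E)$ and $u_0\in D(f'_E)$, and apply Lemma~\ref{Values} to $u/u_0$.

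We now descend from $q$ to $f'$. Let $A_3$ and $A_1$ be the affine spaces provided by Lemma~\ref{OneVector} for the inclusions $q_2\subset q_3$ and $f\subset q_1$, and let $w_3$ and $w_1$ be their generic points.
\begin{itemize}
\item By Lemma~\ref{EquivalentSubform}, we have $\Spin(q)\approx Y^0_1(q_3)\times\Aff^{N_3}$ over $k$.
\item By Lemma~\ref{OneVector}, the function field of $Y^0_1(q_3)$ is that of the $k(w_3)$-variety $Y^1_{1/q_3(w_3)}(q_2)$.
\item By Lemma~\ref{EquivalentSubform}, this variety is birational over $k(w_3)$ to $Y^1_{1/q_3(w_3)}(q_1)\times\Aff^{N_2}$.
\item By Lemma~\ref{OneVector}, the function field of $Y^1_{1/q_3(w_3)}(q_1)$ is that of the $k(w_3,w_1)$-variety $Y^0_\lambda(f)$, where $\lambda=1/(q_3(w_3)q_1(w_1))$.
\item By Lemma~\ref{EquivalentSubform}, we have $Y^0_\lambda(f)\approx Y^0_\lambda(f')\times\Aff^{N_1}$ over $k(w_3,w_1)$.
\end{itemize}
Altogether, $\Spin(q)\approx T\times\Aff^N$ with $N=N_1+N_2+N_3$ and
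$$T=\{(w_3,w_1,x)\in A_3\times A_1\times\Gamma^0(f')\mid q_3(w_3)\,q_1(w_1)\,\Sn(x)=1\}.$$
Under the additional hypotheses, $N_2\geq\dim f+1$ and $N_1\geq\dim f-1$, so that $N\geq 2\dim f>\dim\rho$. Both assertions will therefore follow once we know that $T\times\Aff^{\dim\rho}$ is rational.

Consider the variety
$$W=\{(w_3,w_1,x,z)\in A_3\times A_1\times\Gamma^0(f')\times\Aff^{\dim\rho}\mid q_3(w_3)\,q_1(w_1)\,\Sn(x)=\rho(z)\neq0\}.$$
It is integral, since it is a $\Spin(f')$-torsor over a dense open subset of $A_3\times A_1\times\Aff^{\dim\rho}$. We project it in two ways.

First, by \eqref{SnNeighbour}, some element of $\Gamma^0(f')(k(z))$ has spinor norm $\rho(z)$. Multiplication by this element identifies $T_{k(z)}$ with the generic fibre of $W\to\Aff^{\dim\rho}$. Thus $W\approx T\times\Aff^{\dim\rho}$.

Second, let $E$ be the function field of $A_1\times\Gamma^0(f')$, which is purely transcendental over $k$. Put $s=\Sn(x)$ and $t=q_1(w_1)$ in $E^\times$. The generic fibre of $W\to A_1\times\Gamma^0(f')$ is a dense open subset of the smooth projective quadric defined over $E$ by the form
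$$st\,q_3\perp-\rho.$$
Since $q_1\subset q_3$, the form $q_3$ represents $t$ over $E$, so that $st\,q_3$ represents $st^2$. By \eqref{SnNeighbour}, the form $\rho_E$ also represents $st^2$. The quadric thus has an $E$-point, and it is $E$-rational by stereographic projection. Hence $W$ is $k$-rational.
\end{proof}

\section{Multiples of Pfister forms and construction of examples}\label{SectionExamples}

Multiples of a Pfister form have equivalent subforms of large codimension, which makes them suitable for Proposition~\ref{TwoReflections}. After applying it to them (Theorem~\ref{PfisterMultiples}), we check that the resulting forms answer Question~\ref{Question} (Theorem~\ref{Answer}).

\subsection{New rational spinor groups}

\begin{lemm}\label{MultipleEquivalent}
Let $\pi$ be a Pfister form, $\psi$ a non-zero form and $b\in k^\times$. Then
$$(\pi\otimes\psi)\perp\qf{b}\ \sim\ (\pi\otimes\psi)\perp b\pi.$$
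\end{lemm}

\begin{proof}
This is well known, and we recall the argument. The first form is a subform of the second. Suppose that the second is isotropic over $E$. We may assume that $(\pi\otimes\psi)_E$ is anisotropic, and then so is $\pi_E$. In that case $(\pi\otimes\psi)_E$ represents $-bu$ for some $u\in D(\pi_E)$. As $u$ is a similarity factor of $(\pi\otimes\psi)_E$, this form also represents $-b$.
\end{proof}

\begin{theo}\label{PfisterMultiples}
Let $\pi$ be a Pfister form and $f_0$ a Pfister neighbour over $k$.
\begin{enumerate}
\item[(i)] For all $b,c\in k^\times$, the spinor groups of the forms
$$\bigl(\pi\otimes(f_0\perp\qf{b})\bigr)\perp\qf{c}\qquad\text{and}\qquad\pi\otimes(f_0\perp\qf{b,c})$$
are rational.
\item[(ii)] If $\dim g\leq 2$, then $\Spin(\pi\otimes(f_0\perp g))$ is rational. Moreover, $\Spin(\pi\otimes\psi)$ is rational for every non-zero form $\psi$ of dimension at most $5$.
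\end{enumerate}
\end{theo}

\begin{proof}
Let $f_0$ be a neighbour of $\rho_0$. Then $f=\pi\otimes f_0$ is a neighbour of $\rho=\pi\otimes\rho_0$, and
$$\dim f\geq\tfrac12\dim\rho+\dim\pi\geq\tfrac12\dim\rho+2.$$

(i) Put $q_1=f\perp\qf{b}$, $q_2=f\perp b\pi$ and $q_3=q_2\perp\qf{c}$. Take for $q$ either $q_3$ or $q_2\perp c\pi$. By Lemma~\ref{MultipleEquivalent}, we have $q_1\sim q_2$ and $q_3\sim q$. Since $\dim q_2>\dim q_1$, Proposition~\ref{TwoReflections} shows that $\Spin(q)$ is rational.

(ii) The case $\dim g=2$ is contained in (i), and the case $g=0$ is contained in \eqref{Criterion}. If $g=\qf{b}$, Lemmas~\ref{EquivalentSubform} and \ref{MultipleEquivalent} reduce us to $\Spin(f\perp\qf{b})$, to which \eqref{Criterion} applies again. Finally, a form $\psi$ with $2\leq\dim\psi\leq5$ can be written as $f_0\perp g$, and $\pi\otimes\psi$ is a Pfister neighbour if $\dim\psi=1$.
\end{proof}

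\begin{rema}
Let $X$ be the projective quadric of one of these forms $q$, with $\dim q\geq3$. By the main theorem of \cite{CM}, the kernel of the norm map $A_0(X,K_1)\to k^\times$ is isomorphic to $\Spin(q)(k)/R$. This map is therefore injective. For Pfister neighbours, the injectivity is due to Rost \cite{Rost}.
\end{rema}

\subsection{The distance to Pfister neighbours}

\begin{pp}[{Forms over an iterated Laurent series field}]\label{Laurent}
Let $\Kh=\overline{k}(\!(x_1)\!)\cdots(\!(x_n)\!)$, where $\overline k$ is an algebraic closure of $k$. We write the group $\Kh^\times/\Kh^{\times2}$ additively. The valuation $\Kh^\times\to\ZZ^n$ identifies it with $\FF_2^n$, and $-1$ is a square.

A diagonal form over $\Kh$ with two entries in the same square class is isotropic. If the entries $c_i$ lie in distinct square classes, the non-zero terms of a sum $\sum c_iy_i^2$ have distinct valuations. The form is then anisotropic, and each of its non-zero values lies in the class of one of the $c_i$. For an anisotropic form $\varphi$, the set
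$$S(\varphi)\subset\Kh^\times/\Kh^{\times2}$$
of the classes of its non-zero values thus has $\dim\varphi$ elements, and can be read off any diagonalization. We need two properties of the set $S(\varphi)+S(\varphi)$ of sums of two elements of $S(\varphi)$.

\begin{itemize}
\item[(a)] \emph{If $\varphi\sim\varphi'$, then $S(\varphi)+S(\varphi)=S(\varphi')+S(\varphi')$.} Indeed, let $a$ be a non-square. The form $\varphi$ is isotropic over $\Kh(\sqrt a)$ if and only if it has a subform $c\qf{1,-a}$ (see \cite[VII.3.1]{Lam}), that is, if and only if the class of $a$ lies in $S(\varphi)+S(\varphi)$.
\item[(b)] \emph{If $f$ is an anisotropic Pfister neighbour, then $S(f)+S(f)$ is a group.} Indeed, its Pfister form $\rho$ is anisotropic, and $S(\rho)$ is a group. The set $S(f)$ fills more than half of a coset of $S(\rho)$, so it meets each of its translates by $S(\rho)$. Hence $S(f)+S(f)=S(\rho)$.
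\end{itemize}
\end{pp}

\begin{theo}\label{Answer}
Let $m\geq1$ and let $K=k(t_1,\dots,t_m,a_1,\dots,a_5)$ be a field of rational functions. Put
$$\pi=\qf{1,t_1}\otimes\dots\otimes\qf{1,t_m}\qquad\text{and}\qquad q=\bigl(\pi\otimes\qf{a_1,a_2,a_3,a_4}\bigr)\perp\qf{a_5}.$$
Then $q$ is anisotropic and $\Spin(q)$ is $K$-rational. If $q\sim f\perp g$, where $f$ is a Pfister neighbour over $K$, then
$$\dim g\geq 2^{1+m/2}.$$
In particular, for $m=1$, the $9$-dimensional form $q$ answers Question~\ref{Question} in the negative.
\end{theo}

\begin{proof}
The rationality is Theorem~\ref{PfisterMultiples}(i) with $f_0=\qf{a_1,a_2,a_3}$. For the other assertions, we extend scalars to $\Kh=\overline k(\!(t_1)\!)\cdots(\!(a_5)\!)$ and use \S\ref{Laurent}.

Let $U$ be the group generated by the classes of $t_1,\dots,t_m$, and let $e_i$ be the class of $a_i$. The entries of $q$ have distinct classes, so $q$ is anisotropic over $\Kh$. We have $S(q)=(U+\{e_1,\dots,e_4\})\cup\{e_5\}$, whence
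$$S(q)+S(q)=U+\Delta,\qquad\text{where }\Delta=\{0\}\cup\{e_i+e_j\mid 1\leq i<j\leq5\}.$$
The form $\varphi=f\perp g$ is also anisotropic over $\Kh$, and (a) gives
\begin{equation}\label{Sumset}
S(\varphi)+S(\varphi)=U+\Delta.
\end{equation}

Let us determine the image $\overline S$ of $S(\varphi)$ modulo $U$. The $e_i$ remain linearly independent modulo $U$, so $\overline S+\overline S=\Delta$ has $11$ elements. A set with $n$ elements has at most $1+\binom n2$ sums, hence $|\overline S|\geq5$. Fix $s_0\in\overline S$, and view the non-zero elements of $\Delta$ as the edges of the complete graph on $\{1,\dots,5\}$. The non-zero elements of $s_0+\overline S$ form a set of at least four edges. Any two of them meet, because their sum lies in $\Delta$. A family of pairwise meeting edges is a triangle or has a common vertex. So these are exactly the four edges through one vertex, and $\overline S$ is a translate of $\{e_1,\dots,e_5\}$. After scaling $\varphi$, we may assume that
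$$\overline S=\{e_1,\dots,e_5\}.$$
Put $S_i=S(\varphi)\cap(U+e_i)$.

By (b), the sums of two elements of the image of $S(f)$ in $\overline S$ form a group. A subset of $\overline S$ with $4$ or $5$ elements has $7$ or $11$ sums, so this image has at most $3$ elements. There are thus two indices $i\neq j$ such that $S_i\sqcup S_j\subset S(g)$. Now \eqref{Sumset} forces $S_i+S_j=U+e_i+e_j$. Therefore
$$2^m\leq|S_i|\,|S_j|\leq\tfrac14(\dim g)^2,$$
which is the stated bound. For $m=1$ it gives $\dim g\geq3$.
\end{proof}

\section{Non-rationality for larger multiples}\label{SectionSharp}

We now show that the bound $5$ in Theorem~\ref{PfisterMultiples}(ii) is optimal for Pfister forms of every dimension. Without the Pfister factor, non-rational spinor groups in each dimension at least $6$ are given in \cite{CM}. Our argument uses Newton polygons. It rests on the fact that one slope accounts for at most one non-zero class of the value group modulo $2$. The same observation is used for conic bundles by Scavia, Tschinkel and Zhang \cite[Proposition 3.1]{STZ}.

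Recall that $R$-equivalence on the group $G(K)$ is generated by the pairs $(\gamma(0),\gamma(\infty))$, where $\gamma\in G(K(u))$ is defined at $0$ and at $\infty$. If $G$ is a retract rational semisimple simply connected group over an infinite field $K$, then $G(E)/R=1$ for every extension $E/K$ (see \cite[Remark 2.4]{Sawant}).

\begin{pp}[{A sign homomorphism}]\label{Signs}
Let $K$ be a field with a valuation $v$, whose residue characteristic is not $2$. Let $\Lambda$ be the value group, and let $S$ be a finite subset of $\Lambda/2\Lambda$. For each $s\in S$, choose $c_s\in K^\times$ such that $v(c_s)$ has class $s$. Consider the form $q(x)=\sum_s c_sx_s^2$ on $V=K^S$.

For $x\neq0$, the minimum of the $v(c_sx_s^2)$ is attained at a single index $s(x)$. It is equal to $v(q(x))$, whose class is therefore $s(x)$. In particular, $q$ is anisotropic and
\begin{equation}\label{CauchySchwarz}
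2\,v(b_q(x,y))\geq v(q(x))+v(q(y))\qquad\text{for all } x,y\in V.
\end{equation}

Let $g=(g_{s's})$ be an element of $\Orth(q)(K)$. The form $q$ takes the value $c_s$ on its column of index $s$. It follows that $g_{ss}\equiv\pm1$ modulo the maximal ideal, and that $2v(g_{s's})>v(c_s)-v(c_{s'})$ for $s'\neq s$. If $h$ is a second isometry, we deduce that $v(g_{ss'}h_{s's})>0$ for $s'\neq s$, so that $(gh)_{ss}\equiv g_{ss}h_{ss}$. Denoting by $[s]$ the basis vectors of $\FF_2^S$, we obtain a homomorphism
$$\delta\colon\Orth(q)(K)\longrightarrow\FF_2^S,\qquad g\longmapsto\sum_{g_{ss}\equiv-1}[s].$$
The diagonal entries of the reflection $\tau_x$ are the $1-2c_sx_s^2/q(x)$, whence $\delta(\tau_x)=[s(x)]$.

Finally, let $\Pi\subset\FF_2^S$ be the subgroup generated by the elements $[s_1]+[s_2]+[s_3]+[s_4]$ such that $s_1+s_2+s_3+s_4=0$ in $\Lambda/2\Lambda$.
\end{pp}

\begin{prop}\label{Invariant}
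In the setting of \S\ref{Signs}, the homomorphism $\Spin(q)(K)\to\FF_2^S/\Pi$ induced by $\delta\circ\chi$ is constant on $R$-equivalence classes.
\end{prop}

\begin{proof}
Let $\sigma\in\Lambda\otimes\QQ$. For a non-zero polynomial $P=\sum p_iu^i$ in $K[u]$, let $i^-$ and $i^+$ be the least and the greatest index minimizing $v(p_i)-i\sigma$, and put
$$H_\sigma(P)=v(p_{i^+})-v(p_{i^-})=(i^+-i^-)\,\sigma\in\Lambda\cap\ZZ\sigma.$$
This is the height of the side of slope $\sigma$ of the Newton polygon of $P$. The indices $i^\pm$ are additive in products, so $H_\sigma(PP')=H_\sigma(P)+H_\sigma(P')$.

Let now $x=\sum x^{(i)}u^i$ be a non-zero element of $V[u]$. Denote by $x^{\mathrm{low}}$ and $x^{\mathrm{high}}$ its first and last non-zero coefficients. Let $j^-$ and $j^+$ be the least and the greatest index minimizing $v(q(x^{(i)}))-2i\sigma$, let $\mu$ be the minimum, and put
$$\epsilon_\sigma(x)=[s(x^{(j^-)})]+[s(x^{(j^+)})]\in\FF_2^S.$$
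The indices $j^\pm$ are the ends of the side of slope $\sigma$ of the lower convex hull of the points $(2i,v(q(x^{(i)})))$. Hence $\epsilon_\sigma(x)=0$ for all but finitely many $\sigma$, and the sum over $\sigma$ telescopes:
\begin{equation}\label{Telescope}
\sum_\sigma\epsilon_\sigma(x)=[s(x^{\mathrm{low}})]+[s(x^{\mathrm{high}})].
\end{equation}
The coefficient of $u^n$ in $q(x)$ is $\sum_{i+j=n}b_q(x^{(i)},x^{(j)})$. By \eqref{CauchySchwarz}, each of its terms has valuation at least $\mu+n\sigma$, with strict inequality unless $i$ and $j$ both lie between $j^-$ and $j^+$. For $n=2j^\pm$, exactly one term gives equality, namely $q(x^{(j^\pm)})$. The indices $i^\pm$ of the polynomial $q(x)$ are thus $2j^\pm$, and
\begin{equation}\label{Height}
H_\sigma(q(x))\ \text{ has class }\ s(x^{(j^-)})+s(x^{(j^+)})\ \text{ in }\Lambda/2\Lambda.
\end{equation}

Take $\gamma\in\Spin(q)(K(u))$, defined at $0$ and at $\infty$. Up to a scalar in $K(u)^\times$, it is a product $x_1\cdots x_{2n}$ of non-zero elements of $V[u]$. Since $\Sn(\gamma)=1$, we have $\prod_l q(x_l)=P^2$ with $P\in K[u]$. As $q$ is anisotropic, each reflection $\tau_{x_l}$ is defined at $0$ and at $\infty$, where it specializes to the reflections in $x_l^{\mathrm{low}}$ and $x_l^{\mathrm{high}}$. By \eqref{Telescope},
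$$\delta(\chi(\gamma(0)))+\delta(\chi(\gamma(\infty)))=\sum_\sigma\sum_l\epsilon_\sigma(x_l).$$
It remains to see that the inner sum lies in $\Pi$ for each $\sigma$.

The group $\Lambda\cap\ZZ\sigma$ is cyclic, so its image in $\Lambda/2\Lambda$ has at most one non-zero element. By \eqref{Height}, the term $\epsilon_\sigma(x_l)$ is non-zero exactly when the class of $H_\sigma(q(x_l))$ is such an element $\theta$, and it is then of the form $[s]+[s+\theta]$. Since $\sum_lH_\sigma(q(x_l))=2H_\sigma(P)$ lies in $2\Lambda$, the number of non-zero terms is even. The sum of any two of them belongs to $\Pi$, which ends the proof.
\end{proof}

\begin{theo}\label{Generic}
Let $m,r\geq1$ and let $K=k(t_1,\dots,t_m,a_1,\dots,a_r)$ be a field of rational functions. Put
$$q=\qf{1,t_1}\otimes\dots\otimes\qf{1,t_m}\otimes\qf{a_1,\dots,a_r}.$$
If $r\leq5$, then $\Spin(q)$ is $K$-rational. If $r\geq6$, then $\Spin(q)$ is not retract $K$-rational.
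\end{theo}

\begin{proof}
The first case is Theorem~\ref{PfisterMultiples}(ii). Let $r\geq6$, and let $E=K(d)$ with $d^2=a_1\cdots a_6$. This is a field of rational functions over $k$ in the variables $t_1,\dots,t_m$, $d$ and the $a_i$ for $i\neq6$. We equip it with a lexicographic monomial valuation, of value group $\Lambda=\ZZ^{m+r}$.

Let $U\subset\Lambda/2\Lambda$ be generated by the classes of the $v(t_j)$, and let $e_i$ be the class of $v(a_i)$. The only non-trivial linear relation among $e_1,\dots,e_r$ modulo $U$ is $e_1+\dots+e_6=0$. The entries of $q_E$ thus have distinct classes, and we are in the setting of \S\ref{Signs} with $S=U+\{e_1,\dots,e_r\}$.

Let $p\colon\FF_2^S\to\FF_2^r$ be the linear map sending $[s]$ to the $i$-th basis vector whenever $s\in U+e_i$. It sends a generator of $\Pi$ to a linear relation among the $e_i$ modulo $U$ with at most four terms, that is, to $0$. Hence $p(\Pi)=0$.

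Let $w_1,\dots,w_6$ be the basis vectors such that $q(w_i)=a_i$. Then $y=d^{-1}w_1\cdots w_6$ belongs to $\Spin(q)(E)$, and $p(\delta(\chi(y)))$ is the sum of the first six basis vectors of $\FF_2^r$. By Proposition~\ref{Invariant}, the element $y$ is not $R$-equivalent to $1$. So $\Spin(q)$ is not retract $K$-rational.
\end{proof}

\begin{rema}
For $r=6$, the form of Theorem~\ref{Generic} is obtained from a Pfister neighbour by performing three times the step that Proposition~\ref{TwoReflections} performs twice. That proposition therefore does not extend to three steps. We do not know whether, up to equivalence, it accounts for all stably rational spinor groups. For instance, we have not decided the case of the generic $8$-dimensional form $\rho_1\perp a\rho_2$, where $\rho_1$ and $\rho_2$ are Pfister forms of dimension $4$.
\end{rema}

\end{document}
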